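# EXACT $\alpha_s$ ORDERING OF THE EQUILIBRATION IN RELATIVISTIC HEAVY ION COLLISIONS

Claude

*Autonomous unpublished manuscript*

**Abstract**

The response of a boost invariant parton plasma to a change of the strong coupling is determined analytically, at all times and without a gradient or moment expansion. In the relaxation time approximation with one collision time, and for isotropic or oblate initial momentum distributions, the following are proved: 1) raising a fixed coupling, or letting it run, improves kinetic and chemical equilibration at every instant; 2) raising the collision rate in any range of temperature can only lower the temperature, the lifetime of the parton phase and the final entropy; and 3) the size of these reductions obeys explicit bounds. The second statement is a special case of a comparison theorem for general collision terms, which also brackets plasmas with different quark and gluon collision times. The fixed-coupling attractor formula for the final entropy is extended to a running coupling with a proved error bound. For one-loop running, the entropy grows as $(E_0\ln E_0)^{2/3}$ rather than as $E_0^{2/3}$ with the initial energy $E_0$ per unit rapidity and area. Finally, at a given ratio of expansion time to collision time, the fixed-coupling attractor is shown to be the most isotropic of all asymptotically free ones.

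## I. INTRODUCTION

Because QCD is asymptotically free, the partons produced in a heavy ion collision interact more strongly as they cool. The coupling is poorly known over much of this range, so one would like to know which conclusions about equilibration are independent of it. Wong [1] studied this question numerically, using relaxation equations matched to QCD collision terms [2]. For three fixed couplings and one running coupling, he found that stronger interactions give faster equilibration, faster cooling, a shorter parton phase and less entropy.

Much has been learned since at fixed coupling. The bottom-up scenario gives a thermalization time of order $\alpha_s^{-13/5}/Q_s$ [3]. The effective kinetic theory of QCD [4] has been solved numerically over a range of couplings, for gluons [5] and with quarks [6]. Hydrodynamic attractors [7] led Giacalone, Mazeliauskas and Schlichting [8] to the final entropy per unit rapidity and area,

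$$
\mathcal S_{\rm fix}(\eta/s)=\tfrac43\,C_\infty^{3/4}\,(4\pi\eta/s)^{1/3}\,a^{1/3}E_0^{2/3}. \tag{1}
$$

Here $\epsilon=aT^4$, $E_0$ is the early-time value of $\epsilon\tau$, and $\eta/s$ is constant. The number $C_\infty$ is about 0.9 in the relaxation time approximation.

That approximation reduces to an integral equation [9,10]. For power-law collision times it has been analyzed by moment truncation [11] and by series at late [12] and early [13] times. Different quark and gluon collision times [14] and a temperature dependent $\eta/s$ [15] have been treated numerically.

These works solve or expand the equations for chosen rates. To our knowledge, it has not been shown that the solutions are ordered by the rate, nor has Eq. (1) been extended to a running coupling with a controlled error. The difficulty is a feedback with memory. More collisions cool the plasma, a cooler plasma collides less, and the pressure remembers earlier collisions, so two solutions could cross. We bound the memory and show that they do not. The rate can then be left as an arbitrary function, subject only to a limit on its slope.

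In Sec. II, we give the equations and derive their response to a change of the rate. In Sec. III, we treat in turn the equilibration, the cooling, the entropy and the acceleration found in [1].

## II. THE EVOLUTION EQUATIONS

For massless partons in a boost invariant, transversely homogeneous expansion, the Boltzmann equation is [9]

$$
\frac{\partial f_i}{\partial\tau}\Big|_{p_z\tau}=C_i ,\qquad i=g,q,\bar q . \tag{2}
$$

Let $t=\ln(\tau/\tau_0)$, let a dot denote $\partial/\partial t$, and let $v=|p_z|/|\mathbf p|$. We write $F(v,t)\,dv$ for $\tau$ times the energy density of all partons in $dv$. Then

$$
\dot F=\partial_v[v(1-v^2)F]-v^2F+\mathcal C ,\qquad \int_0^1\mathcal C\,dv=0 , \tag{3}
$$

where $\mathcal C$ is the corresponding moment of the collision terms. The second equation expresses energy conservation.

Put $E=\int F\,dv=\epsilon\tau$ and $\chi=p_L/\epsilon=\langle v^2\rangle$, with the average weighted by $F$. We define the temperature by $\epsilon=aT^4$ and the lifetime $\tau_c$ of the parton phase by $T(\tau_c)=T_c$. As in [8], we use $S=\frac43aT^3\tau$, which is the entropy per unit rapidity and area once the plasma has equilibrated. Equation (3) gives

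$$
\frac{d\ln E}{dt}=-\chi,\qquad \frac{d\ln T}{dt}=-\frac{1+\chi}{4},\qquad \frac{d\ln S}{dt}=\frac{1-3\chi}{4}. \tag{4}
$$

To compare collision terms, we introduce

$$
X(v,t)=\int_v^1(E-F)\,dv',\qquad J(v,t)=\int_v^1\mathcal C\,dv' . \tag{5}
$$

Thus $X$ is the energy missing from a double cone around the beam, relative to an isotropic plasma, and $J$ is the rate at which collisions refill that cone.

The collision terms of [1,2,14] are $C_i=-(f_i-f_{eq\,i})/\theta_i$, with isotropic $f_{eq\,i}$ and $\sum_i(\epsilon_i-\epsilon_{eq\,i})/\theta_i=0$. This constraint removes the target distributions from $J$ and leaves

$$
J=\sum_i w_iX_i,\qquad w_i=\tau/\theta_i . \tag{6}
$$

With a single collision time, $\mathcal C=w(E-F)$ and $J=wX$.

The coupling enters through $1/\theta=\Gamma(T)$, which corresponds to $\eta/s=T/5\Gamma$. We take $\Gamma$ positive and locally Lipschitz, and write

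$$
n(T)=d\ln\Gamma/d\ln T .
$$

A fixed coupling has $n=1$. We call $\Gamma$ *asymptotically free* if $n\le1$ everywhere, so that fixed couplings are included. An example is

$$
\Gamma\propto\alpha_s^2T,\qquad \alpha_s=\frac{2\pi}{\beta_0\max(L,L_0)},\qquad L=\ln\frac{Q}{\Lambda_{QCD}},\qquad Q\propto T, \tag{7}
$$

where $L_0>0$ freezes the coupling in the infrared.

We call $F$ *oblate* if it is nonincreasing in $v$, with a delta function at $v=0$ allowed. **All initial distributions are assumed oblate, for each species.** This includes the isotropic initial state of [1] and the state with $p_L=0$ of [8]. Rates and $J$ are assumed locally bounded and piecewise continuous in time.

We will often use the following *positivity principle* [16]. If a linear Volterra equation has a nonnegative, locally bounded kernel and a source of one sign, its solution has that sign. This holds because every term of the convergent iteration series has it.

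Free streaming for a logarithmic time $r$ multiplies the energy of a parton by

$$
\omega(v,r)=\sqrt{1-v^2(1-e^{-2r})}.
$$

Define $g(r)=\int_0^1\omega(v,r)\,dv$ and $A(t)=\int F(v,0)\,\omega(v,t)\,dv$. Both are positive and nonincreasing.

**Lemma 1.** *In the relaxation time approximation, each species stays oblate. Hence $X_i\ge0$ and $\chi\le1/3$. Moreover,*

$$
|g'(r)|\le\tfrac13e^{-r}g(r),\qquad |\dot A(t)|\le\tfrac13e^{-t}A(t). \tag{8}
$$

*Proof.* Free streaming sends $F(v)$ to $e^r\xi^{-2}F(e^rv/\sqrt\xi)$, where $\xi=1+(e^{2r}-1)v^2$. The prefactor decreases with $v$ and the argument increases, so oblateness is preserved. A solution of the relaxation equation is a positive superposition of the streamed initial state and streamed isotropic states. It is therefore oblate.

With a single collision time, Eq. (3) gives

$$
\dot\chi=-2\chi+\langle v^4\rangle+\chi^2+w(\tfrac13-\chi). \tag{9}
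$$

An oblate distribution is a mixture of uniform distributions on intervals $[0,v_0]$ with $v_0\le1$ (Khinchine's representation). Hence $\chi\le1/3$ and $\langle v^4\rangle\le3\chi/5$, and so

$$
\dot\chi\le-\chi+w/3 . \tag{10}
$$

For $w=0$ this gives $\chi(t)\le e^{-t}/3$, which is Eq. (8). ∎

For an asymptotically free rate, Eq. (4) and Lemma 1 imply

$$
\frac{d\ln w}{dt}=1-\frac{n(1+\chi)}{4}\ge\frac23 . \tag{11}
$$

We first regard $w(t)\ge0$ as a prescribed function, and denote the solution with this single rate by $E_w$ and $\chi_w$. With $W=\int_0^tw\,ds$, the function $Z=Z_w=e^WE_w$ obeys Baym's equation [9],

$$
Z(t)=A(t)+\int_0^t w(\sigma)\,g(t-\sigma)\,Z(\sigma)\,d\sigma . \tag{12}
$$

When instead $w=\tau\Gamma(T)$, iteration gives a unique local solution. It is global because $e^{-t/3}\le E(t)/E(0)\le1$.

Equation (12) can be restarted at any time $s$. The lower limit then becomes $s$, and the source becomes

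$$
B(t)=A(t)+\int_0^s w(\sigma)g(t-\sigma)Z(\sigma)\,d\sigma=e^{W(s)}\!\int F(v,s)\,\omega(v,t-s)\,dv . \tag{13}
$$

**Lemma 2.** *Let $z$ solve the restarted equation with another source $b$, where $b(s)=B(s)$. Then $\rho=z/Z$ satisfies*

$$
\dot\rho(t)=\frac{\dot b(t)-\dot B(t)}{Z(t)}+\int_s^tP(t,\sigma)\,\dot\rho(\sigma)\,d\sigma , \tag{14}
$$

*with the nonnegative kernel*

$$
P(t,\sigma)=\frac1{Z(t)}\Big[|\dot A(t)|+\int_0^\sigma w(\sigma')\,|g'(t-\sigma')|\,Z(\sigma')\,d\sigma'\Big].
$$

*Proof.* Differentiate the two equations and form $Z\dot\rho=\dot z-\rho\dot Z$. The terms from the upper limits cancel, leaving

$$
Z\dot\rho=\dot b-\rho(t)\dot B+\int_s^t w(\sigma')|g'(t-\sigma')|Z(\sigma')\,[\rho(t)-\rho(\sigma')]\,d\sigma' .
$$

Insert $\rho(t)=1+\int_s^t\dot\rho$ and $\rho(t)-\rho(\sigma')=\int_{\sigma'}^t\dot\rho$. Exchanging the integrations and using Eq. (13) gives Eq. (14). ∎

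Let $G(t,s)$ solve the restarted equation with source $g(t-s)$. Varying Eq. (12) gives

$$
\frac{\delta\ln Z(t)}{\delta w(s)}=R(t,s)\equiv\frac{G(t,s)Z(s)}{Z(t)},\qquad \frac{\delta\ln E_w(t)}{\delta w(s)}=R(t,s)-1 . \tag{15}
$$

The next lemma fixes the sign of this response and bounds its memory, uniformly in the rate.

**Lemma 3.**

*(a) Consider a solution of Eq. (3) with any collision term. If $J\ge wX$ for all $v$ and $t$, then $\chi\ge\chi_w$ for the same initial state. If $J\le wX$, then $\chi\le\chi_w$. In particular, $\chi_w$ is nondecreasing and $E_w$ is nonincreasing as a functional of $w$.*

*(b) One has $0<R\le1$. The function $R(t,s)$ is nonincreasing in $t$, and it is nondecreasing as a functional of $w$.*

*(c) For two positive rates and the same initial state,*

$$
\chi_{w_2}(t)-\chi_{w_1}(t)=\int_0^tK(t,s)\ln\frac{w_2(s)}{w_1(s)}\,ds , \tag{16}
$$

*where the kernel depends on the rates but always satisfies*

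$$
K\ge0,\qquad \int_0^tK(t,s)\,e^{t-s}\,ds\le\frac12 . \tag{17}
$$

*Proof.* (a) Write $\mathcal C=w(E-F)-\partial_v(J-wX)$. Integrate Eq. (3) along free trajectories, and integrate the last term by parts in $v$. Then $z=e^WE$ obeys Eq. (12) with source $A-k$, where

$$
k(t)=\int_0^tds\,e^{W(s)}\int_0^1dv\,(J-wX)(v,s)\,|\partial_v\omega(v,t-s)| . \tag{18}
$$

The factor $|\partial_v\omega|=v(1-e^{-2r})/\omega$ vanishes at $r=0$ and increases with $r$. Therefore $\dot k$ has the sign of $J-wX$. By Lemma 2 and positivity, the derivative of $\rho=E/E_w$ has the opposite sign. The claim follows from $\dot\rho/\rho=\chi_w-\chi$. The last sentence of (a) follows because $X\ge0$.

(b) Apply Lemma 2 with $b=Z(s)g(t-s)$, so that $\rho=R$. By Eq. (13),

$$
\dot B-\dot b=e^{W(s)}\int[E_w(s)-F(v,s)]\,|\partial_r\omega(v,t-s)|\,dv .
$$

This is nonnegative, because $|\partial_r\omega|=v^2e^{-2r}/\omega$ increases with $v$ and $X\ge0$. It is also at most $|\dot b|$, because $\dot B\le0$. Thus $\psi=-\partial_tR$ satisfies

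$$
0\le\psi(t,s)\le\frac{Z(s)|g'(t-s)|}{Z(t)}+\int_s^tP(t,\sigma)\,\psi(\sigma,s)\,d\sigma . \tag{19}
$$

Since $R(s,s)=1$ and $G>0$, we have $0<R\le1$.

Next, $\delta G(t,s)/\delta w(\sigma)=G(t,\sigma)G(\sigma,s)$ for $s<\sigma<t$. Together with Eq. (15), this gives

$$
\frac{\delta\ln R(t,s)}{\delta w(\sigma)}=
\begin{cases}
R(s,\sigma)-R(t,\sigma), & \sigma<s,\\[2pt]
R(t,\sigma)\,\big[R(\sigma,s)/R(t,s)-1\big], & s<\sigma<t .
\end{cases}
$$

Both expressions are nonnegative, because $R$ is nonincreasing in its first argument.

(c) Equations (4) and (15) give $\delta\chi_w(t)/\delta w(s)=\psi(t,s)$. Integrating along $w_{(\mu)}=w_1^{1-\mu}w_2^\mu$ yields Eq. (16) with

$$
K(t,s)=\int_0^1d\mu\;w_{(\mu)}(s)\,\psi_{(\mu)}(t,s)\ge0 . \tag{20}
$$

It remains to bound $M(t)=\int_0^tw(s)\psi(t,s)e^{t-s}ds$ for an arbitrary rate. Equation (19) gives

$$
M(t)\le\frac1{Z(t)}\int_0^tw(s)Z(s)|g'(t-s)|e^{t-s}ds+\int_0^tP(t,\sigma)e^{t-\sigma}M(\sigma)\,d\sigma .
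$$

By Eqs. (8) and (12), the first term is at most $1/3$. The same equations give

$$
\int_0^tP(t,\sigma)e^{t-\sigma}d\sigma\le\frac1{Z(t)}\Big[|\dot A|e^t+\int_0^tw(s)Z(s)|g'(t-s)|e^{t-s}ds\Big]\le\frac13 .
$$

On any finite interval $[0,t]$, therefore, $\sup M\le\frac13+\frac13\sup M$. Hence $M\le\frac12$. ∎

The bound (17) prevents the feedback from overshooting. The argument uses the exponential substitution familiar from the non-oscillation theory of delay equations [17].

**Lemma 4.** *Let $K$ obey Eq. (17), let $\kappa\le2$ be locally bounded, and suppose that*

$$
\dot u(t)=h(t)-\int_0^tK(t,s)\,\kappa(s)\,u(s)\,ds,\qquad h\ge0,\quad u(0)\ge0 .
$$

*Then $u\ge0$. If also $\kappa\ge0$, then $u(t)\le u(0)+\int_0^th\,ds$.*

*Proof.* Put $U=e^tu$ and $\tilde K=Ke^{t-s}$. Then

$$
\dot U=e^th+\Big(1-2\!\int_0^t\!\tilde K\,ds\Big)U(t)+\int_0^t\!\tilde K\,(2-\kappa)\,U(s)\,ds+2\!\int_0^t\!\tilde K\,[U(t)-U(s)]\,ds .
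$$

On substituting $U=U(0)+\int\dot U$, this becomes a Volterra equation for $\dot U$ with nonnegative source and kernel. Hence $\dot U\ge0$ and $u\ge0$. If $\kappa\ge0$, it follows that $\dot u\le h$. ∎

## III. RESULTS AND DISCUSSIONS

We now let each plasma determine its own collision rate through its own temperature, and begin with the equilibration.

To follow the composition, let $x_q=\epsilon_q/\epsilon$ be the energy fraction in quarks and antiquarks, and let $x_{eq}$ be its equilibrium value. We take the targets

$$
\epsilon_{eq\,q}=\epsilon_q+\zeta\,(x_{eq}\epsilon-\epsilon_q),\qquad \epsilon_{eq\,g}=\epsilon-\epsilon_{eq\,q},
$$

with a constant $0<\zeta\le1$. The value $\zeta=1$ means a common target temperature. Smaller values make chemical relaxation slower than kinetic relaxation.

**Theorem 1 (equilibration).** *Let two plasmas, each with a single collision time, start from the same state at temperature $T_0$. Let $\Gamma_1=cT$, and let $\Gamma_2$ be asymptotically free with $\Gamma_2(T_0)\ge cT_0$. Then at every $\tau$,*

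$$
\theta_2\le\theta_1,\qquad (p_L/p_T)_1\le(p_L/p_T)_2\le1 .
$$

*If quarks and gluons start with the same angular distribution and both plasmas have the same $\zeta$, then also $|x_{eq}-x_q|_2\le|x_{eq}-x_q|_1$.*

*Proof.* Let $y=\ln(w_2/w_1)$. Then

$$
y=\phi-\tfrac14\ln\frac{E_1}{E_2},\qquad \phi=\ln\frac{\Gamma_2(T_2)}{cT_2}. \tag{21}
$$

By hypothesis $\phi(0)\ge0$, and $\dot\phi\ge0$ because $T_2$ decreases. Equations (4) and (16) give

$$
\dot y=\dot\phi-\tfrac14\int_0^tK(t,s)\,y(s)\,ds .
$$

Lemma 4 gives $y\ge0$, and Eq. (16) then gives $\chi_2\ge\chi_1$. The pressure ratio is the increasing function $2\chi/(1-\chi)$.

For the composition, $N=x_{eq}F-F_q$ obeys the first of Eqs. (3) with collision term $w\,[m\int N\,dv-N]$, where $m=1-\zeta$. Thus $e^W\int N\,dv$ obeys Eq. (12) with rate $mw$ and source $[x_{eq}-x_q(0)]A$. It follows that

$$
x_{eq}-x_q(t)=[x_{eq}-x_q(0)]\,\frac{Z_{mw}(t)}{Z_w(t)} .
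$$

The logarithm of the last ratio has functional derivative $mR_{mw}-R_w$ with respect to $w$. This is nonpositive by Lemma 3(b). Since $w_2\ge w_1$, the claim follows. ∎

The extra cooling therefore never cancels the gain in the collision rate. For the cooling itself, much less needs to be assumed.

**Theorem 2 (cooling).** *Let $\Gamma$ be any rate with $n\le8$, and let $T_\Gamma(\tau)$ be the solution with the single collision time $1/\Gamma(T_\Gamma)$. Let $T(\tau)$ belong to a solution of Eq. (2) with the same initial state and any energy conserving collision terms. If*

$$
J(v,\tau)\ge\tau\,\Gamma(T(\tau))\,X(v,\tau)\quad\text{for all } v \text{ and } \tau, \tag{22}
$$

*then $T(\tau)\le T_\Gamma(\tau)$ for all $\tau$. If Eq. (22) is reversed, so is the conclusion. The lifetime $\tau_c$ and the entropy $S(\tau)$ are ordered in the same way as $T$.*

*Proof.* Put $\hat w=\tau\Gamma(T)$, $\bar w=\tau\Gamma(T_\Gamma)$ and $u=4\ln(T_\Gamma/T)$. Then $\ln(\hat w/\bar w)=-\kappa u$, where $4\kappa$ is the mean of $n$ between $\ln T$ and $\ln T_\Gamma$. Thus $\kappa\le2$. Equations (4) and (16) give

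$$
\dot u=\chi-\chi_{\bar w}=(\chi-\chi_{\hat w})-\int_0^tK\kappa u\,ds,\qquad u(0)=0 .
$$

Under Eq. (22), the bracket is nonnegative by Lemma 3(a). Lemma 4 gives $u\ge0$. In the reversed case, apply the same argument to $-u$. The last assertion holds because $T$ decreases with $\tau$ and $S\propto T^3\tau$. ∎

With a single collision time, it follows that $\Gamma_2\ge\Gamma_1$ implies $T_2\le T_1$ at all times, provided one of the two rates has $n\le8$. An uncertainty band for the rate is thus mapped into a band for the temperature, lifetime and entropy by solving only for its two edges.

Now let quarks and gluons have different collision times, as in [1,2,14]. If $\Gamma_\pm$ have $n\le8$, then Eq. (6), Lemma 1 and Theorem 2 give

$$
\Gamma_-(T)\le\frac1{\theta_g},\,\frac1{\theta_q}\le\Gamma_+(T)\quad\Longrightarrow\quad T_{\Gamma_+}(\tau)\le T(\tau)\le T_{\Gamma_-}(\tau). \tag{23}
$$

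This holds for any fugacities and target temperatures, and however the $\theta_i$ are computed.

With two collision times, it is not true that raising both rates always cools the plasma. For an isotropic initial state and constant $w_i$, Eq. (3) gives $\int2vX_i\,dv=\frac{16}{45}E_i(0)\,t+O(t^2)$. Equation (18) with $w=0$ then gives

$$
E(t)=A(t)-\tfrac{8}{135}\,t^3\sum_iw_iE_i(0)+O(t^4).
$$

Take a gluon plasma with $w_g>w_q$ and a common target temperature. Raise both rates in a short, intense initial burst. In the limit of zero duration, the burst turns gluons into quarks and changes neither $E$ nor the isotropy. It lowers $\sum_iw_iE_i$, so the plasma that had more collisions is for a while the hotter one.

Oblateness cannot simply be dropped either. If $\chi(0)>1/3$, Eq. (9) shows that the ordering is reversed at early times.

We turn next to the size of the effect. The setting of Eq. (1) is $p_L(\tau_0)=0$ and $\tau_0\to0$ at fixed $E_0=\epsilon_0\tau_0$. We call this the *attractor limit*, and write $\mathcal S[\Gamma]$ for the limiting value of $S(\infty)$.

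**Theorem 3 (size of the effect).** *Let $\Gamma$ be asymptotically free, and let $\lambda\ge1$.*

*(a) The attractor limit exists. If $n_-\le n\le n_+\le1$, then in this limit*

$$
\lambda^{-1/(4-n_+)}\le\frac{\mathcal S[\lambda\Gamma]}{\mathcal S[\Gamma]}\le\lambda^{-1/(4-n_-)},\qquad
\lambda^{-1/(4-n_+)}\le\frac{\tau_c[\lambda\Gamma]}{\tau_c[\Gamma]}\le1 . \tag{24}
$$

*Both entropy bounds are attained by power laws.*

*(b) Let $0\le n\le1$. For any oblate initial state and any $\tau_0$, replacing $\Gamma$ by $\lambda\Gamma$ multiplies $S(\tau)$ and $\tau_c$ by factors between $\lambda^{-3/8}$ and $1$.*

*Proof.* We first need two estimates for a prescribed rate. By Eq. (9), $\delta=1-3\chi$ satisfies $\dot\delta\le2-(2+w)\delta$ and $\delta\le1$. Comparison with an exponential gives

$$
w\ge2e^{2(t-t_1)/3}\ \text{ for } t\ge t_1\quad\Longrightarrow\quad 1-3\chi\le e^{-2(t-t_1)/3}. \tag{25}
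$$

If $\chi(0)=0$, Eq. (10) gives in the same way

$$
w\le2e^{2(t-t_1)/3}\ \text{ for } t\le t_1\quad\Longrightarrow\quad \chi\le\tfrac25e^{2(t-t_1)/3}. \tag{26}
$$

Define $T_*$ and $\tau_*$ by

$$
E_0\,\Gamma(T_*)=2aT_*^4,\qquad \tau_*=E_0/aT_*^4 . \tag{27}
$$

The solution is unique, because $\Gamma/T^4$ falls at least as fast as $T^{-3}$.

Take $\chi(0)=0$ and $\tau_0<\tau_*$. Then $w=E\Gamma/aT^4$ starts below 2. By Eq. (11), it reaches 2 at a unique time $t_1$, for which both estimates apply. Equation (26) gives $e^{-3/5}\le E(t_1)/E_0\le1$. Comparing $w(t_1)=2$ with Eq. (27) gives $1\le[T_*/T(t_1)]^3\le E_0/E(t_1)$. Therefore

$$
0\le\ln\frac{T_*}{T(t_1)}\le\frac15,\qquad -\frac35\le\ln\frac{\tau(t_1)}{\tau_*}\le\frac15 . \tag{28}
$$

By Eqs. (4) and (25), $S$ grows after $t_1$ by a factor of at most $e^{3/8}$. Hence

$$
e^{-3/5}\le\frac{3T_*\,S(\infty)}{4E_0}\le e^{3/8}. \tag{29}
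$$

When $p_L=0$, free streaming leaves $F$ unchanged. Starting later is therefore the same as starting earlier with the collisions switched off for a while. By Theorem 2, $T(\tau)$ and $S(\infty)$ can only decrease as $\tau_0$ decreases. They have positive limits by the bounds just obtained.

(a) Rescaling Eq. (3) shows that $\nu T_\Gamma(\nu^4\tau)$ is the attractor solution for the rate $\Gamma_\nu(T)=\nu^4\Gamma(T/\nu)$. It has the same $E_0$, and its final entropy is $\mathcal S[\Gamma]/\nu$. For $\nu\ge1$,

$$
\nu^{4-n_+}\,\Gamma\le\Gamma_\nu\le\nu^{4-n_-}\,\Gamma .
$$

Choose $\nu^{4-n_+}=\lambda$ and then $\nu^{4-n_-}=\lambda$. Theorem 2 gives the two entropy bounds, which are equalities for power laws. The first choice also gives

$$
T_{\lambda\Gamma}(\tau)\ge\nu\,T_\Gamma(\nu^4\tau),\qquad\text{that is,}\qquad S_{\lambda\Gamma}(\tau)\ge S_\Gamma(\nu^4\tau)/\nu . \tag{30}
$$

Put $\tau=\tau_c[\lambda\Gamma]$. The first form shows that $\nu^4\tau\ge\tau_c[\Gamma]$. Since $S_\Gamma$ is nondecreasing, the second form then gives $\tau_c[\lambda\Gamma]\ge\tau_c[\Gamma]/\nu$. The upper bound on the lifetime is Theorem 2.

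(b) The upper bounds are again Theorem 2. Let $w$, $E$ and $F$ belong to $\Gamma$, and put $r=\frac32\ln\lambda$. By Theorem 2, $n\ge0$ and Eq. (11), the plasma with $\lambda\Gamma$ has a rate of at most $\lambda w(t)\le w(t+r)$. Lemma 3(a) gives $E_{\lambda\Gamma}\ge E_{w(\cdot+r)}$.

The function $E(t+r)$ is itself a solution with rate $w(\cdot+r)$, with source $\int F(v,r)\omega(v,t)\,dv$ in Eq. (12). This source is the energy at time $t+r$ of a plasma whose collisions stop at time $r$. By Lemma 3(a), it is at most $A(t+r)\le A(t)$. Positivity gives $E_{w(\cdot+r)}(t)\ge E(t+r)$.

Thus Eq. (30) holds with $\nu=e^{r/4}=\lambda^{3/8}$. Both lower bounds follow as before, because $S_\Gamma$ is nondecreasing. ∎

For example, with $\Gamma\propto\alpha_s^2T$, a change from $\alpha_s=0.3$ to $0.5$ lowers the lifetime and the entropy by at most 32% for every oblate initial state. The lifetime reductions in [1], 30% at LHC and 39% at RHIC, are of this size. They refer to a separately estimated quark temperature and to two collision times, so the bound does not apply to them directly.

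As a second example, take $1/\theta_q=\Gamma(T)$ and the Casimir ratio $\theta_q/\theta_g=9/4$. Equations (23) and (24) then place the final entropy in the attractor limit between $0.76\,\mathcal S[\Gamma]$ and $\mathcal S[\Gamma]$, whatever the chemical history.

We can now extend Eq. (1). Write $H(T)=\eta/s=T/5\Gamma$, and measure its running around $T_*$ by

$$
\Omega(x)=\ln\frac{H(T_*e^x)}{H(T_*e^{-x})} .
$$

**Theorem 4 (entropy with a running coupling).** *For every asymptotically free rate, with $T_*$ given by Eq. (27),*

$$
\left|\ln\frac{\mathcal S[\Gamma]}{\mathcal S_{\rm fix}(H(T_*))}\right|\le21\int_0^\infty e^{-2x}\,\Omega(x)\,dx . \tag{31}
$$

*Here $\mathcal S_{\rm fix}$ is Eq. (1), with $C_\infty$ taken from the relaxation time approximation.*

*Proof.* Let plasma 2 have the rate $\Gamma$, and let plasma 1 have the fixed coupling with $\eta/s=H(T_*)$. They have the same $T_*$. Start both with $p_L=0$ at $\tau_0<\tau_*$, and put $u=\ln(E_1/E_2)$. Equations (16) and (21) give

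$$
\dot u=\int_0^tK\phi\,ds-\tfrac14\int_0^tKu\,ds,\qquad |\phi|\le\Omega\big(|\ln(T_2/T_*)|\big).
$$

With $K$ held fixed, this equation is linear. Apply Lemma 4 separately to the positive and negative parts of $\phi$. By Eq. (20),

$$
|u(\infty)|\le\int_0^1d\mu\int_0^\infty ds\;\mathcal K_\mu(s)\,|\phi(s)|,\qquad
\mathcal K_\mu(s)=w_{(\mu)}(s)\,[1-R_{(\mu)}(\infty,s)] . \tag{32}
$$

We show that the weight $\mathcal K_\mu$ has exponential tails. Each $w_{(\mu)}$ obeys the inequality in Eq. (11). It equals 2 at a time $t_\mu$ lying between the corresponding times of the two plasmas. Since $\mathcal K_\mu\le w_{(\mu)}$, the weight of $s<t_\mu-r$ is at most $3e^{-2r/3}$ for $r\ge0$.

For the late tail, let $\tilde w$ equal $w_{(\mu)}$ before $\sigma=t_\mu+r$ and $w_{(\mu)}/2$ after it. On the straight path between these two rates, $1-R\ge1-R_{(\mu)}$ by Lemma 3(b). Equations (15) and (4) therefore give

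$$
\frac12\int_\sigma^\infty\mathcal K_\mu\,ds\le\lim_{t\to\infty}\ln\frac{E_{\tilde w}}{E_{w_{(\mu)}}}\le\frac13\int_\sigma^\infty(1-3\chi_{\tilde w})\,dt .
$$

Equation (25), with $t_1=t_\mu+\frac32\ln2$, gives $1-3\chi_{\tilde w}\le2e^{-2(t-t_\mu)/3}$. The late weight is thus at most $2e^{-2r/3}$. Altogether, the weight of $|s-t_\mu|>r$ is at most $5e^{-2r/3}$.

By Eq. (28), $t_\mu$ is within $4/5$ of the time at which $w_2=2$. Equations (4) and (28) then give

$$
|\ln(T_2(s)/T_*)|\le\tfrac12+\tfrac13|s-t_\mu| .
$$

The times at which the left side exceeds $x$ consequently have weight at most $5e^{1-2x}$. Since $\Omega$ is nondecreasing and $\Omega(0)=0$, Eq. (32) becomes

$$
|u(\infty)|\le5e\int_0^\infty e^{-2x}\,d\Omega(x)=10e\int_0^\infty e^{-2x}\,\Omega(x)\,dx .
$$

Finally, $\ln(S_1/S_2)=3u/4$ and $15e/2<21$. The bound is uniform in $\tau_0$, so we may let $\tau_0\to0$. ∎

For the one-loop rate (7), let $L_*$ be the value of $L$ at $T_*$, and suppose $L_*>2L_0$. Then $\Omega(x)\le8x/L_*$ for $x\le L_*/2$, and $\Omega(x)\le4x/L_0$ for all $x$. The right side of Eq. (31) is therefore $O(1/L_*)$, and

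$$
\mathcal S=\tfrac43\,C_\infty^{3/4}\Big[4\pi\frac\eta s(T_*)\Big]^{1/3}a^{1/3}E_0^{2/3}\,\big[1+O(\alpha_s(T_*))\big]. \tag{33}
$$

Here $\eta/s\propto L_*^2$, and Eq. (27) gives $L_*\sim\frac13\ln(E_0/\Lambda_{QCD}^3)$. At large $E_0$, the final entropy thus behaves as

$$
\mathcal S\propto\big[E_0\ln(E_0/\Lambda_{QCD}^3)\big]^{2/3}.
$$

The entropy is set by the coupling near $T_*$, and the infrared freezing scale drops out of the leading term. The constant 21 is not optimized and is too large to serve as an error bar at RHIC or LHC. At those energies, Eqs. (23), (24) and (29) are the useful statements.

We come last to the collision time. It was observed in [1] that with a running coupling, $\theta$ can keep falling as equilibrium is approached. With a single collision time, this happens exactly when $n<0$. For Eq. (7) above the freezing point, $n=1-\beta_0\alpha_s/\pi$. The threshold is therefore $\alpha_s=\pi/\beta_0$, or about 0.34 for $n_f=2.5$.

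Theorem 1 shows that running speeds up the equilibration in proper time on either side of this threshold. When time is measured in units of the collision time, the ordering is the opposite.

**Theorem 5 (fixed coupling is extremal).** *Let plasma 1 have a fixed coupling and plasma 2 any asymptotically free rate, each with a single collision time. Let both start with $p_L=0$ at the same value of $w=\tau/\theta$. Then $\chi_2\le\chi_1$ at equal $w$.*

*Proof.* Suppose first that plasma 2 has $n\le1-\varepsilon$ for some $\varepsilon>0$. Consider a range of $w$, from its initial value up to some $w'$, on which $\chi_2\le\chi_1+\varepsilon$. There $n(1+\chi_2)\le1+\chi_1$. By Eq. (11), $\ln w_2$ passes through each value at least as fast as $\ln w_1$ does.

Shift the logarithmic times so that both plasmas reach $w'$ together. Set $w_2=0$ before plasma 2 starts, which leaves its initial state unchanged. Then $w_2\le w_1$ at all earlier times, and Lemma 3(a) gives $\chi_2\le\chi_1$ at $w'$.

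The continuous difference $\chi_2-\chi_1$ starts at zero and can therefore never reach $\varepsilon$. The conclusion thus holds for all $w'$. For a general asymptotically free rate, apply this to $\Gamma_2(T)(T_0/T)^\varepsilon$ and let $\varepsilon\to0$, using continuous dependence on finite time intervals. ∎

As a check, for constant $n$ the late-time expansion of [12] is

$$
\frac{3(p_T-p_L)}{\epsilon}=\frac{8}{5w}+\Big(\frac{88}{105}-\frac{8n}{15}\Big)\frac1{w^2}+\dots
$$

The anisotropy at large $w$ indeed grows as $n$ is lowered from 1. Theorem 5 extends this comparison to all $w$ and to arbitrary running. Since the initial $w$ can be arbitrarily small, it applies to the attractors.

To summarize, the trends found numerically in [1] are exact properties of the relaxation equation with one collision time, for all oblate initial states and for whole classes of running couplings. They follow from a positive response kernel whose memory is bounded independently of the rate. The same kernel gives sharp bounds on the sensitivity of the entropy and a running-coupling form of Eq. (1). For different quark and gluon collision times, we have proved the bracket (23) on the total energy density, but we have not ordered the separate fugacities or temperatures of the two species. For the full QCD collision terms of [4], Theorem 2 is conditional on Eq. (22). We have not established that inequality, but it can be tested on any numerical solution.
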